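\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\grk}{grk}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
\newcommand{\lgw}{\longrightarrow}
\newcommand{\wdh}{\widehat}
\newcommand{\ovl}{\overline}
\newcommand{\m}{\mathfrak m}
\newcommand{\q}{\mathfrak q}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\renewcommand{\k}{\Bbbk}
\renewcommand{\O}{\mathcal O}
\renewcommand{\phi}{\varphi}

\begin{document}
\title[Regular homomorphisms in any characteristic]{Chevalley estimates and Gabrielov's theorem in any characteristic}
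\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper compares several regularity properties of a homomorphism of local rings $\phi:A\lgw B$, with no assumption on the characteristic. They are expressed through three ranks,
$$r_1:=\grk(\phi)\ \leq\ r_2:=\dim\big(\wdh A/\Ker(\wdh\phi)\big)\ \leq\ r_3:=\dim\big(A/\Ker(\phi)\big),$$
where $\grk$ is the geometric rank (cf. Section \ref{s-rank}). One calls $\phi$ \emph{regular} when $r_1=r_2$. The model is the following theorem of complex analytic geometry.

\begin{theorem}[\cite{Ga,EH,Mi,BZ,Iz2}]\label{classical}
For a homomorphism $\phi:A\lgw B$ of analytic $\C$-algebras, with $B$ a domain, the four conditions below are equivalent:
\begin{itemize}
\item[i)] $r_1=r_2$.
\item[ii)] $r_1=r_2=r_3$.
\item[iii)] There are $a,b\in\N$ with $\wdh\phi^{-1}(\m_{\wdh B}^{aj+b})\subset\Ker(\wdh\phi)+\m_{\wdh A}^j$ for all $j\in\N$.
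\item[iv)] $\wdh\phi(\wdh A)\cap B=\phi(A)$.
\end{itemize}
\end{theorem}

Throughout the paper, i)--iv) refer to these conditions. Condition iii) is the \emph{linear Chevalley estimate}, and i)$\Rightarrow$ii) is Gabrielov's theorem.

The main theorem of G. Rond in \cite{Ro1} is i)$\Leftrightarrow$iii) for local algebras over a field of positive characteristic, with $B$ regular. He also introduced \emph{good} Weierstrass systems, in which $f(x_1x_2,x_2,\dots,x_n)$ belongs to the system only if $f$ does. For these he obtained iv) when $A$ and $B$ are regular and $r_1=\dim A$. He asked whether Gabrielov's theorem holds in positive characteristic, and more generally for every good Weierstrass system. He also asked whether every Weierstrass system is good, and what happens in mixed characteristic.

The strongest result on the first question that we know is due to A. Belotto da Silva, O. Curmi and G. Rond \cite{BCR2}, following \cite{To,BCR1}. They prove i)$\Rightarrow$ii) for good systems over an uncountable algebraically closed field of characteristic zero which satisfy two more axioms, one on generic hyperplane sections and one called temperateness. They deduce it for convergent series over complete valued fields of characteristic zero. The case of convergent series in any characteristic, with $B$ regular, was announced in the preprint \cite{Ro2}. As far as we know that preprint was not published, and the later paper \cite{BCR2} states the result in characteristic zero only. We do not use \cite{Ro2}.

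Our main result determines exactly when Gabrielov's theorem holds. The terms are defined in Section \ref{s-W}.

\medskip
\noindent\textbf{Theorem \ref{main}.} \textit{Let $W$ be a Weierstrass system over an arbitrary field. If $W$ is good, then i), ii) and iii) are equivalent for every homomorphism $\phi:A\lgw B$ of $W$-algebras with $B$ a domain, and they imply iv) and $\Ker(\wdh\phi)=\Ker(\phi)\wdh A$. Conversely, if i) always implies ii), then $W$ is good.}
\medskip

So the two further axioms of \cite{BCR2} and all the hypotheses on the field can be dropped. In Section \ref{s-ex} we extend the whole of Theorem \ref{classical}, and we show that goodness is a real restriction.

\medskip
\noindent\textbf{Theorem \ref{analytic}.} \textit{Theorem \ref{classical} holds over every field that is complete for a non-trivial absolute value, in any characteristic.}

\medskip
\noindent\textbf{Theorem \ref{notgood}.} \textit{There is a Weierstrass system of convergent complex power series which is not good, and for which Gabrielov's theorem fails.}
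\medskip

The equivalence i)$\Leftrightarrow$iii) needs no base field. We treat it first, in Section \ref{s-Chev}.

\medskip
\noindent\textbf{Theorem \ref{chevalley}} (case of a domain)\textbf{.} \textit{Let $\phi:A\lgw B$ be a homomorphism of Noetherian local rings, possibly of mixed characteristic, with finite residue extension and with $\wdh B$ a domain. Then i) and iii) are equivalent.}
\medskip

This last statement is a short consequence of the Izumi--Rees theorem, whose relevance here appears in \cite{Hu} and \cite{RS}. The main theorem of \cite{RS} characterizes Abhyankar valuations by a linear estimate together with a growth condition on their graded algebra. What we add is that this growth condition is automatic for the valuations induced by $\phi$.

The proof of Theorem \ref{main} occupies Sections \ref{s-W} and \ref{s-Gab}. As in \cite{Ga,To,BCR1,BCR2}, it propagates convergence along an exceptional divisor. The use of divisorial valuations goes back to \cite{Sp}, and we pass from one to another by connectedness in codimension one, as in the proof of Izumi's theorem in \cite{HS}. There are two new points. We work on models of the formal hypersurface itself, so that no Newton--Puiseux or Abhyankar--Jung theorem is needed. We also show, using a totally ramified map to the line, that goodness alone allows continuation along any algebraic curve (Proposition \ref{curve}).

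We do not propose a version of Gabrielov's theorem in mixed characteristic, and we do not know whether every Weierstrass system of positive characteristic is good.

\subsection{Terminology}
Local rings are Noetherian. Unless otherwise stated, homomorphisms of local rings are local and induce a finite extension of the residue fields. We write $\ell$ for length and $\ord$ for the order of a power series. An integer-valued valuation centered at the maximal ideal of a local domain $R$ is \emph{divisorial} if its residue field has transcendence degree $\dim R-1$ over $R/\m_R$. A complete local domain of positive dimension has such valuations, for instance the Rees valuations of $\m_R$.

\section{The geometric rank}\label{s-rank}

We recall the Izumi--Rees theorem.

\begin{theorem}[\cite{Iz1,Re}; see also \cite{HS,RS}]\label{IR}
Let $\nu$ be a divisorial valuation of a complete local domain $R$. There is an integer $C$ such that $\nu(f)\geq Cj$ implies $f\in\m_R^j$, for all $f\in R$ and $j\in\N$.
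\end{theorem}

Let $\phi:A\lgw B$ be a homomorphism of local rings with $\wdh B$ a domain. Set $k_A:=A/\m_A$ and $R_\phi:=\wdh A/\Ker(\wdh\phi)\subset\wdh B$. If $\dim B>0$, choose a divisorial valuation $\mu$ of $\wdh B$ and let $\nu$ be its restriction to $R_\phi$. The ring $\gr_\nu R_\phi:=\bigoplus_j\{\nu\geq j\}/\{\nu>j\}$ is a graded domain.

\begin{definition}
The \emph{geometric rank} $\grk(\phi)$ is the transcendence degree of $\gr_\nu R_\phi$ over $k_A$. If $\dim B=0$ we set $\grk(\phi):=0$.
\end{definition}

Thus $\grk(\phi)=0$ if $R_\phi$ is a field. Otherwise $\grk(\phi)-1$ is the transcendence degree of the residue field of $\nu$ over $k_A$. For $B$ regular and $\mu$ its order valuation, this is the definition of \cite{Sp,Ro1}.

\begin{prop}\label{growth}
For large $j$, the length $\ell(A/\phi^{-1}(\m_B^j))$ lies between two positive multiples of $j^{\grk(\phi)}$. In particular $\grk(\phi)$ does not depend on $\mu$, and $r_1\leq r_2\leq r_3$.
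\end{prop}

\begin{proof}
These lengths do not change under completion, and we may assume $m:=\dim B>0$. Put $G:=\gr_\nu R_\phi\subset G':=\gr_\mu\wdh B$ and $r:=\grk(\phi)$. By Theorem \ref{IR} applied to $\mu$, it is enough to estimate $H(j):=\dim_{k_A}G_{<j}$. Counting monomials in $r$ algebraically independent homogeneous elements of $G$ gives the lower bound.

The transcendence degree of $G'$ over $k_A$ is $m$, so there are homogeneous $y_1,\dots,y_{m-r}\in G'$ algebraically independent over $G$. Let $c$ bound their degrees. The subspaces $G_{<j}\,y^\alpha$, for $|\alpha|\leq j$, are in direct sum in $G'_{<(c+1)j}$. The dimension of the latter space is at most $[k_B:k_A]\,\ell(B/\m_B^{(c+1)j})=O(j^m)$. Hence $H(j)=O(j^r)$.

Finally $\phi(\m_A^j)\subset\m_B^j$ gives $r_1\leq r_2$, and $\Ker(\phi)\wdh A\subset\Ker(\wdh\phi)$ gives $r_2\leq r_3$.
\end{proof}

\begin{lemma}\label{finite}
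If $\sigma:A'\lgw A$ is finite, then $\phi$ and $\phi\circ\sigma$ have the same three ranks.
\end{lemma}

\begin{proof}
The extensions of domains $A'/\Ker(\phi\circ\sigma)\subset A/\Ker(\phi)$ and $R_{\phi\circ\sigma}\subset R_\phi$ are finite. So they preserve dimensions, and the second one induces an algebraic extension of the residue fields of the valuations.
\end{proof}

\section{The linear Chevalley estimate}\label{s-Chev}

\begin{theorem}\label{chevalley}
Let $\phi:A\lgw B$ be a homomorphism of local rings with $\wdh B$ reduced. Let $Q_1,\dots,Q_s$ be the minimal primes of $\wdh B$, and let $P_i$ be the kernel of $\phi_i:\wdh A\lgw\wdh B/Q_i$. Then $\phi$ satisfies iii) if and only if, for every minimal element $P$ of $\{P_1,\dots,P_s\}$, there is an $i$ with $P_i=P$ and $\grk(\phi_i)=\dim\wdh A/P$.

In particular, if $\wdh B$ is a domain, then i) and iii) are equivalent.
\end{theorem}

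\begin{proof}
We may assume $A$ and $B$ complete. Let $\m_i$ be the maximal ideal of $B/Q_i$.

Suppose that the rank condition holds, and let $P$ and $i$ be as in the statement. Either $P=\m_A$, or the valuation induced by $\phi_i$ on $A/P$ is divisorial. By Theorem \ref{IR}, $\phi_i^{-1}(\m_i^{Cj})\subset P+\m_A^j$ for some $C$ and all $j$. The ideal $\Ker(\phi)$ is the intersection of these primes $P$. The Artin--Rees lemma for $A/\Ker(\phi)\subset\prod_PA/P$ gives iii).

Conversely, assume iii) and fix a minimal $P$. Choose $h\notin P$ lying in all the $P_i\neq P$, and put $J_j:=\bigcap_{P_i=P}\phi_i^{-1}(\m_i^j)$. Let $f\in J_j$. Then $\phi_i(hf)\in\m_i^j$ for all $i$, so $\phi(hf)\in\m_B^{j-c}$ by the Artin--Rees lemma for $B\subset\prod B/Q_i$, with $c$ constant. Applying iii), and then Artin--Rees for $hA/P\subset A/P$, we find $\varepsilon>0$ such that $J_j\subset P+\m_A^{\lfloor\varepsilon j\rfloor}$ for large $j$. Therefore
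$$\ell\big(A/(P+\m_A^{\lfloor\varepsilon j\rfloor})\big)\leq\ell(A/J_j)\leq\sum_{P_i=P}\ell\big(A/\phi_i^{-1}(\m_i^j)\big).$$
By Proposition \ref{growth}, one of these $\phi_i$ has geometric rank $\dim A/P$.
\end{proof}

\section{Weierstrass systems}\label{s-W}

\subsection{Terminology}
Let $\k$ be any field.

\begin{definition}
A \emph{Weierstrass system}, or \emph{W-system}, over $\k$ is a family of $\k$-algebras $W_n=W(x)$, where $x=(x_1,\dots,x_n)$ and $n\in\N$, such that:
\begin{itemize}
\item[(W1)] $\k[x]\subset W(x)\subset\k[[x]]$, $\ W(x,y)\cap\k[[x]]=W(x)$, and $W(x)$ is stable under permutations of the variables.
\item[(W2)] An element of $W(x)$ with non-zero constant term is a unit.
\item[(W3)] If $F,G\in W_n$ and $F(0,\dots,0,x_n)$ has finite order $d$, then the quotient and the $d$ coefficients of the remainder in the Weierstrass division of $G$ by $F$ lie in $W_n$ and $W_{n-1}$ respectively.
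\item[(W4)] The rings $W_n$ are excellent.
\end{itemize}
The system is \emph{good} if $f\in\k[[x]]$ and $f(x_1x_2,x_2,\dots,x_n)\in W(x)$ imply $f\in W(x)$. A \emph{$W$-algebra} is a local $\k$-algebra that is finite over some $W_n$. Homomorphisms of $W$-algebras are $\k$-linear.
\end{definition}

In characteristic zero (W4) follows from the other axioms. In positive characteristic it follows from the additional axiom of Denef and Lipshitz (cf. \cite{DL} and \cite[Remark 5.2]{Ro1}). So our definition covers the systems of \cite{DL,Ro1,BCR2}. Formal series, algebraic series and convergent series over a complete valued field form good W-systems (cf. \cite[Section 5]{Ro1}, and \cite{Du} for excellence in the non-archimedean case).

We use the following standard consequences of (W1)--(W3) (cf. \cite{DL}, \cite[Section 5.1]{Ro1}).
\begin{itemize}
\item[(P1)] $W(x)$ is a Henselian regular local ring with completion $\k[[x]]$. The system is closed under substitution of series without constant term, and the inverse function theorem holds in it.
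\item[(P2)] If $B$ is a $W$-algebra and $b_1,\dots,b_n\in\m_B$, there is a unique homomorphism $W_n\lgw B$ with $x_i\mapsto b_i$. It is finite if $B/(b_1,\dots,b_n)$ is Artinian. Consequently $B$ is finite over a subring $W_{\dim B}$, and $B\simeq W_{\dim B}$ if $B$ is regular with residue field $\k$.
\item[(P3)] For a finite extension $\k'$ of $\k$, the rings $W_n\otimes_\k\k'$ satisfy (W1)--(W3) over $\k'$. They form a good family if $W$ is good.
\end{itemize}
By (W4), $W$-algebras are excellent and Henselian. So the completion of a $W$-algebra that is a domain is again a domain \cite[18.9.2]{EGA}. The next lemma does not use (W4).

\begin{lemma}\label{descent}
\begin{itemize}
\item[a)] $\Frac(W(x))\cap\k[[x]]=W(x)$.
\item[b)] Let $\sigma:W(x)\lgw W(y)$ be finite and injective. Then $\k[[y]]$ has a basis over $\k[[x]]$ formed of elements of $W(y)$, and every such basis is a basis of $W(y)$ over $W(x)$. In particular, $f\in\k[[x]]$ and $\wdh\sigma(f)\in W(y)$ imply $f\in W(x)$. Moreover, the characteristic polynomial over $\k[[x]]$ of an element of $W(y)$ has its coefficients in $W(x)$.
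\end{itemize}
\end{lemma}

\begin{proof}
Part a) follows from faithful flatness. In b) the two rings are regular of the same dimension, so $W(y)$ is free over $W(x)$, and $\k[[y]]=W(y)\otimes_{W(x)}\k[[x]]$. In both modules, being a basis can be checked modulo $(x)$. For the statement on $f$, use a basis containing $1$.
\end{proof}

\subsection{Continuation along a curve}
In this subsection $W$ is good, and $t=(t_1,\dots,t_e)$ is a tuple of variables.

\begin{lemma}\label{translate}
Let $Q=\sum_\beta Q_\beta(w)t^\beta\in W(w,t)$, where $w$ is a single variable and $Q_\beta$ is a polynomial of degree at most $c|\beta|$, for some $c\in\N$. Then $Q(\lambda+w,t)\in W(w,t)$ for every $\lambda\in\k$.
\end{lemma}

\begin{proof}
Let $s$ be a new variable. By the degree bound, $Q(w,s^ct)=G(s,sw,t)$ for some formal series $G$, which belongs to $W$ by goodness. Hence $Q(\lambda+w,s^ct)=G(s,s(\lambda+w),t)$ belongs to $W$. Applying goodness $c$ times for each $t_i$, we get $Q(\lambda+w,t)\in W(s,w,t)\cap\k[[w,t]]=W(w,t)$.
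\end{proof}

The next statement takes the place of the temperateness axiom of \cite{BCR2}. If $V$ is a subspace of a $\k$-algebra, $V^i$ denotes the span of the products of $i$ elements of $V$, and $V^0:=\k$.

\begin{prop}\label{curve}
Let $\k$ be algebraically closed and let $\kappa$ be a function field of one variable over $\k$. Let $p\neq p'$ be two places of $\kappa$, with local rings $\O$, $\O'$, uniformizers $v$, $v'$, and expansions $\iota:\kappa\lgw\k((v))$, $\iota':\kappa\lgw\k((v'))$. Let $V\subset\O\cap\O'$ be a finite-dimensional subspace, and let $f_\beta\in V^{|\beta|}$ for all $\beta\in\N^e$. Then
$$\sum_\beta\iota(f_\beta)t^\beta\in W(v,t)\ \Longrightarrow\ \sum_\beta\iota'(f_\beta)t^\beta\in W(v',t).$$
\end{prop}

\begin{proof}
Since $W_1$ is Henselian, $\iota(\O)\subset W(v)$ and $\iota'(\O')\subset W(v')$.

By the Riemann--Roch theorem there is a non-constant function whose only pole is $p$. Adding a constant, we may assume that it does not vanish at $p'$. Its inverse $w$ has $p$ as its only zero, and has a finite value $\lambda$ at $p'$. Thus $\O$ is the integral closure of $\k[w]_{(w)}$ in $\kappa$, and it has a basis $b_1=1,b_2,\dots,b_d$ over this ring.

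Choose $h\in\k[w]$, $h\neq0$, and $c\in\N$ such that the matrix of multiplication by any element of $hV$ has entries in $\k[w]$ of degree at most $c$. Then
$$h^{|\beta|}f_\beta=\sum_{l=1}^dQ_{l,\beta}(w)\,b_l,\qquad\deg Q_{l,\beta}\leq c|\beta|.$$
Put $Q_l:=\sum_\beta Q_{l,\beta}(w)t^\beta$. The series $\sum\iota(h^{|\beta|}f_\beta)t^\beta$ lies in $W(v,t)$, since it is obtained by substituting $\iota(h)t$ for $t$. The $Q_l$ are its coordinates in the basis $(\iota(b_l))_l$ of $\k[[v,t]]$ over $\k[[w,t]]$. So $Q_l\in W(w,t)$ by Lemma \ref{descent} b).

By Lemma \ref{translate}, $Q_l(\lambda+w,t)\in W(w,t)$. Substituting $\iota'(w-\lambda)$ for $w$ shows that $\sum_\beta\iota'(Q_{l,\beta}(w))t^\beta\in W(v',t)$. Multiply by $\iota'(b_l)\in\Frac(W(v'))$ and sum over $l$. Lemma \ref{descent} a) gives
$$\sum_\beta\iota'(f_\beta)\,(\iota'(h)t)^\beta\in W(v',t).$$
Finally, $\iota'(h)$ is a unit times a power of $v'$. We remove the unit by a substitution, and the power of $v'$ by goodness.
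\end{proof}

\section{Gabrielov's theorem}\label{s-Gab}

\subsection{The case of a hypersurface}
In this subsection $\k$ is algebraically closed and $W$ is good. Let $x=(x_1,\dots,x_n)$ with $n\geq1$, and let $F\in\k[[x]][z]$ be an irreducible Weierstrass polynomial. We set
$$X:=(x,z),\qquad R:=\k[[X]]/(F),\qquad\m:=\m_R,\qquad L:=\Frac(R).$$
Let $L_0$ be the subfield of $L$ generated over $\k$ by $X$.

A \emph{model} is a ring $D=R[T_1,\dots,T_s]$ with all $T_j\in L_0$. It is excellent, and its closed fibre $\Spec(D/\m D)$ is of finite type over $\k$. A \emph{point} of $D$ is a closed point $p$ of this fibre. The ring $D_p$ has dimension $n$ by the dimension formula, and its maximal ideal is generated by elements of $L_0$. If it is regular, we choose a regular system of parameters $u$ in $L_0$ and identify $\wdh D_p$ with $\k[[u]]$.

\begin{definition}
A regular point $p$ is a \emph{$W$-point} if the components of $X$ lie in $W(u)$.
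\end{definition}

In this case $D_p\cap L_0\subset W(u)$, by Lemma \ref{descent} a). By the inverse function theorem, the property depends only on the local ring $D_p$, and not on $u$.

\begin{prop}\label{variety}
Let $\Gamma$ be an irreducible subvariety of the closed fibre of a model $D$. Let $p$ and $p'$ be points of $\Gamma$ at which both $D$ and $\Gamma$ are regular. If $p$ is a $W$-point, then so is $p'$.
\end{prop}

\begin{proof}
Assume $p\neq p'$. By Bertini's theorems, applied to general cubic hypersurfaces through $p$ and $p'$, there is an irreducible curve $C\subset\Gamma$ passing through both points and smooth at both. Put $\kappa:=\k(C)$ and $\Lambda:=\O_{C,p}\cap\O_{C,p'}$. A bar will denote restriction to $C$.

Write $D=\k[[X]][T]/J$ and $Z:=(X,T)$. The ideal of $C$ contains $X$, so it is generated by polynomials in $Z$. Taking general linear combinations of generators, we find a tuple $G$ of elements of $J$, polynomials $\tau=(\tau_1,\dots,\tau_{n-1})$ vanishing on $C$, and a linear form $v$ in $Z$, such that the Jacobian matrix of $(G,\tau,v)$ with respect to $Z$ is square and invertible at $p$ and at $p'$. Then $(\tau,v-v(p))$ is a regular system of parameters of $D_p$ lying in $L_0$, and $\ovl v-v(p)$ is a uniformizer of $C$ at $p$. The same holds at $p'$.

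Consider the following system, with unknown $\zeta$ and variables $t=(t_1,\dots,t_{n-1})$:
\begin{equation}\label{system}
G(\ovl Z+\zeta)=0,\qquad\tau(\ovl Z+\zeta)=t,\qquad v(\ovl Z+\zeta)-\ovl v=0.
\end{equation}
We have $\ovl X=0$, and $G$ is polynomial in $T$. So the left-hand sides are power series in $\zeta$ whose coefficients all lie in one finite-dimensional subspace of $\Lambda$. They have no constant term, and their linear part is invertible over $\Lambda$. Hence \eqref{system} can be rewritten as
$$\zeta=Mt+H(\zeta),$$
where $H$ has order at least $2$, and where the entries of $M$ and the coefficients of $H$ lie in a finite-dimensional subspace $V_1\subset\Lambda$ containing $1$.

Let $\zeta=\sum_{\beta\neq0}\zeta_\beta t^\beta$ be the solution. By induction, the components of $\zeta_\beta$ lie in $V_1^{2|\beta|-1}$. Indeed, a monomial of $H$ of degree $l\geq2$ contributes to $\zeta_\beta$ an element of $V_1^{1+2|\beta|-l}$. In particular they lie in $V^{|\beta|}$, where $V:=V_1^2$.

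Now expand all the coefficients of $\ovl Z+\zeta$ at $p$. We obtain series in $t$ and $v-v(p)$, with constant term $Z(p)$, which solve \eqref{system}. By uniqueness in the formal implicit function theorem, they are the expansions of $Z$ in $\wdh D_p$, with $t=\tau$. The same holds at $p'$. Since $\ovl X=0$, we conclude by applying Proposition \ref{curve} to the components of $\zeta$ that correspond to $X$.
\end{proof}

\begin{lemma}\label{approx}
Let $\O$ be a local ring dominating $R$ which is a localization of $R[a_1/b,\dots,a_s/b]$, where $a_j,b\in R$. If $\m^N\subset b\O$ for some $N$, then $\O$ is a localization of a model.
\end{lemma}

\begin{proof}
Choose polynomials $a_j'$, $b'$ in $X$ congruent to $a_j$, $b$ modulo $\m^{N+1}$. Then $b'/b$ is a unit of $\O$. So the model $D$ generated by the $a_j'/b'$ and the $X^\alpha/b'$, $|\alpha|=N$, is contained in $\O$. Let $\O'$ be its localization at $\m_\O\cap D$. Since $\m^{N+1}\subset b'\m D$, the element $b/b'$ is a unit of $\O'$, and $a_j/b'\in\O'$. Thus $a_j/b\in\O'$ for all $j$, and $\O'=\O$.
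\end{proof}

Let $\nu$ be a divisorial valuation of $R$. Since $R$ is excellent, the ring of $\nu$ is essentially of finite type over $R$. By Lemma \ref{approx} it is equal to $D_\q$ for some model $D$. Both $D$ and $\Gamma:=V(\q)$ are regular on a dense open subset of $\Gamma$. By Proposition \ref{variety}, either all the points of $\Gamma$ at which both are regular are $W$-points, or none is. In the first case we call $\nu$ a \emph{$W$-valuation}. This does not depend on $D$, because two $R$-schemes of finite type having $D_\q$ as a local ring are isomorphic near the corresponding points.

\begin{prop}\label{all}
If one divisorial valuation of $R$ is a $W$-valuation, then all of them are.
\end{prop}

\begin{proof}
If $n=1$ there is only one such valuation ring, so let $n\geq2$. Say that two divisorial valuations \emph{cross} at $\O$ if $\O\subset L$ is a two-dimensional regular local ring, essentially of finite type over $R$, with parameters $u,u'$ such that the two valuation rings are $\O_{(u)}$ and $\O_{(u')}$. Then $\m\subset uu'\O$.

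\smallskip
\textbf{Step 1:} \emph{Any two divisorial valuations $\nu$, $\nu'$ are joined by a chain in which consecutive valuations cross.}

Take a normalized blowing-up $Y\lgw\Spec R$ on which $\m\O_Y$ is invertible and on which $\nu$ and $\nu'$ are given by components of the closed fibre $E$. The normalization of $R$ is local, so $E$ is connected by Zariski's connectedness theorem.

At a closed point $y\in E$, the ring $\wdh\O_{Y,y}$ is a domain of dimension $n$, because $Y$ is normal and excellent. Grothendieck's connectedness theorem \cite[XIII.2.1]{SGA} says that, in such a ring, any two components of a hypersurface are joined by a chain of components in which consecutive ones meet in dimension at least $n-2$. We may therefore assume that the divisors of $\nu$ and $\nu'$ both contain a point $\xi$ of codimension $2$ in $Y$.

By \cite{Li} and embedded resolution of curves, $\Spec\O_{Y,\xi}$ has a resolution on which the total transform of $E$ has simple normal crossings. This total transform is connected, and its components define divisorial valuations of $R$. Its double points give the required chain.

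\smallskip
\textbf{Step 2:} \emph{The chain can be chosen so that each crossing ring is a localization of a model.}

Let $\nu$ and $\nu'$ cross at $\O$. Write $\O$ as a localization of $R[a_1/b,\dots,a_s/b]$, with $a_j\neq0$ and with $u$ and $u'$ among the $a_j/b$. Put $g:=ba_1\cdots a_s$.

Blow up the closed point of $\O$. The new divisor defines a divisorial valuation of $R$, which crosses $\nu$ and $\nu'$ at two points, with parameters $(u/u',u')$ and $(u,u'/u)$. Repeat this at every crossing point through which passes the strict transform of the curve $g=0$, deprived of its components $u=0$ and $u'=0$. The sum of the intersection numbers of this curve with the two crossing divisors drops at each step. So the process stops.

We obtain a chain from $\nu$ to $\nu'$ such that, in each crossing ring $\O_1$, the element $g$ is a unit times a monomial in the parameters $u_1,u_1'$. Since $\m\subset u_1u_1'\O_1$, the ideal $g\O_1$ contains a power of $\m$. Moreover $u_1$ and $u_1'$ are Laurent monomials in $u,u'$, and $\O_1$ is a localization of $R[a_1/b,\dots,a_s/b,u_1,u_1']$. All these generators have a power of $g$ as a common denominator. Thus Lemma \ref{approx} applies to $\O_1$.

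\smallskip
\textbf{Step 3:} Let $\nu$ and $\nu'$ cross at $\O=D_\q$, where $D$ is a model. At a general point $p$ of $V(\q)$, the ring $D_p$ is regular and $u,u'$ are part of a regular system of parameters. So the centers of $\nu$ and $\nu'$ are both regular at $p$. Hence each of $\nu$ and $\nu'$ is a $W$-valuation if and only if $p$ is a $W$-point.
\end{proof}

\begin{theorem}\label{hypersurface}
Let $\phi:R\lgw\k[[y_1,\dots,y_m]]$ be an injective homomorphism of $\k$-algebras with $\grk(\phi)=n$, such that the components of $\phi(X)$ lie in $W(y)$. Then $F\in W(x)[z]$.
\end{theorem}

\begin{proof}
\textbf{Step 1:} \emph{The divisorial valuation $\nu:=\ord\circ\phi$ is a $W$-valuation.}

Let $D_\q$ be its ring, where $D$ is a model, and let $\Gamma:=V(\q)$. Let $H\simeq\mathbb A^{m-1}$ be the divisor $y_1=0$ in the spectrum of $\k[[y]][y_2/y_1,\dots,y_m/y_1]$. The local ring at its generic point is the ring of $\ord$. So $\phi$ extends to a morphism from a neighborhood of this generic point to $\Spec D$, which maps $H$ dominantly to $\Gamma$.

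Let $c$ be a general closed point of $H$, and let $p\in\Gamma$ be its image. Then $D$ and $\Gamma$ are regular at $p$. Near $c$, the function $\phi(x_1)$ is a unit times a power of $y_1$. So the fibre over $p$ is contained in $H$ near $c$, and it has dimension $m-n$ at $c$. Put $y^*:=(y_1,y_2/y_1-c_2,\dots,y_m/y_1-c_m)$, and let
$$\rho:\wdh D_p=\k[[u]]\lgw\k[[y^*]]$$
be the induced homomorphism, with $u$ chosen in $L_0$. The components of $\rho(X)$ lie in $W(y^*)$ by substitution. So do those of $\rho(u)$, by Lemma \ref{descent} a).

Complete $\rho(u)$ to a system of parameters of $W(y^*)$ by adding $m-n$ elements. This defines a finite injective homomorphism $W(u,s)\lgw W(y^*)$, where $s$ is a tuple of $m-n$ variables. By Lemma \ref{descent} b), the components of $X$ lie in $W(u,s)\cap\k[[u]]=W(u)$. Thus $p$ is a $W$-point.

\smallskip
\textbf{Step 2:} By Proposition \ref{all}, every divisorial valuation of $R$ is a $W$-valuation. Let $S:=\k[[x]][x_2/x_1,\dots,x_n/x_1]$, and let $S'$ be its integral closure in $L$. It is finite over $S$ and contains $R$. The components of $x_1=0$ in $\Spec S'$ define divisorial valuations of $R$. Hence, if $c$ is a general closed point of $x_1=0$ in $\Spec S$, the local ring of $S'$ at every point $p$ over $c$ is the local ring of a $W$-point of a model.

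Put $x^*:=(x_1,x_2/x_1-c_2,\dots,x_n/x_1-c_n)$. Then
$$S'\otimes_S\k[[x^*]]=\prod_p\wdh{S'_p}.$$
Since $x^*$ lies in $L_0$, each finite injection $\k[[x^*]]\lgw\wdh{S'_p}=\k[[u]]$ is given by elements of $W(u)$. Also $z\in W(u)$. By Lemma \ref{descent} b), the characteristic polynomial of $z$ on each factor has coefficients in $W(x^*)$.

The product of these polynomials is the characteristic polynomial of $z$ on $L$ over $\Frac(S)$, which is $F$. Thus every coefficient $a$ of $F$ satisfies
$$a\big(x_1,x_1(c_2+x_2^*),\dots,x_1(c_n+x_n^*)\big)\in W(x^*).$$
A linear change of the variables $x$ and goodness give $a\in W(x)$.
\end{proof}

\subsection{The general case}
Now $\k$ is any field, and $\K$ is an algebraic closure of $\k$. In the next two lemmas $W$ is a good W-system over $\k$.

\begin{lemma}\label{basechange}
There is a good W-system $W'$ over $\K$ such that $W_n'$ contains $W_n$ and is integral over it, for every $n$.
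\end{lemma}

\begin{proof}
Let $U_n\subset\K[[x]]$ be the union of the rings $W_n\otimes_\k\k'$, where $\k'$ runs over the finite extensions of $\k$ in $\K$. By (P3), this family satisfies (W1)--(W3) and is good. In characteristic zero we take $W':=U$.

In characteristic $p>0$, let $\Phi$ be the automorphism of $\K[[x]]$ which raises the coefficients to the $p$-th power, so that $f^p=\Phi(f)(x_1^p,\dots,x_n^p)$. By Lemma \ref{descent} b), $\Phi(f)\in U_n$ if and only if $f^p\in U_n$. So the rings $\Phi^{-e}(U_n)$, $e\in\N$, increase with $e$ and are integral over $W_n$. Let $W_n'$ be their union. This family satisfies (W1)--(W3), is good, and is stable under $\Phi$ and $\Phi^{-1}$. By (P2), $W_n'$ is finite over its subring $\{f(x_1^p,\dots,x_n^p)\mid f\in W_n'\}$, which is its subring of $p$-th powers. A Noetherian ring with this property is excellent \cite{Ku}.
\end{proof}

\begin{lemma}\label{param}
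Let $B$ be a $W$-algebra which is a domain of dimension $m\geq1$. There is a local $\k$-homomorphism $\psi:B\lgw W'(y_1,\dots,y_m)$, whose residue extension may be infinite, such that $\wdh\psi$ is injective and $\ord\circ\wdh\psi$ is a divisorial valuation of $\wdh B$.
\end{lemma}

\begin{proof}
The ring $B$ is finite over a subring $W(u)$, with $u=(u_1,\dots,u_m)$. Let $S:=W'(u)[u_2/u_1,\dots,u_m/u_1]$. Let $S'$ be the integral closure of $S$ in a compositum of $\Frac(B)$ and $\Frac(W'(u))$ over $\Frac(W(u))$. It contains $B$, and it is finite over $S$ by excellence. Its regular locus is open and contains the generic points of $u_1=0$. So $S'$ is regular at some closed point $p$ of $u_1=0$.

Let $c$ be the image of $p$ in $\Spec S$, and put $u^*:=(u_1,u_2/u_1-c_2,\dots,u_m/u_1-c_m)$. The local factor at $p$ of $S'\otimes_SW'(u^*)$ is a $W'$-algebra with completion $\wdh{S'_p}$. By (P2) it is isomorphic to $W'(y)$. This defines $\psi$.

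The extension $\K[[u^*]]\subset\K[[y]]$ is finite, so $\ord$ restricts to a divisorial valuation of $\K[[u^*]]$. Polynomials are dense in this ring. Hence the restriction of $\ord$ to $\K(u^*)=\K(u)$ has a residue field of transcendence degree $m-1$ over $\K$. As $\K$ is algebraic over $\k$, the restriction to $\k(u)$ has a residue field of transcendence degree $m-1$ over $\k$. Abhyankar's inequality gives $\dim\wdh B/\Ker(\wdh\psi)\geq m$. Since $\wdh B$ is a domain of dimension $m$, both claims follow.
\end{proof}

\begin{theorem}\label{main}
Let $W$ be a W-system over a field $\k$.
\begin{itemize}
\item[a)] Assume that $W$ is good. For a homomorphism $\phi:A\lgw B$ of $W$-algebras with $B$ a domain, i), ii) and iii) are equivalent. They imply iv) and $\Ker(\wdh\phi)=\Ker(\phi)\wdh A$.
\item[b)] If i) implies ii) for every such $\phi$, then $W$ is good.
\end{itemize}
\end{theorem}

\begin{proof}
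The implication ii)$\Rightarrow$i) is trivial, and i)$\Leftrightarrow$iii) is Theorem \ref{chevalley}.

\smallskip
\textbf{Step 1:} \emph{If $W$ is good, then i) implies ii).}

We make the usual reduction to a hypersurface (cf. \cite{BCR1,BCR2}). By Lemma \ref{finite} and (P2), we may assume that $A=W_d$ and that $\phi$ is injective, so $d=r_3$. Suppose that $n:=r_1=r_2<d$. Then $n\geq1$, since $\phi(x_1)\neq0$. After a polynomial change of coordinates, $R_\phi$ is a finite extension of $\k[[x]]$, where $x=(x_1,\dots,x_n)$. So $\Ker(\wdh\phi)$ contains a Weierstrass polynomial $F_0\in\k[[x]][z]$, where $z:=x_{n+1}$.

Take $\psi$ as in Lemma \ref{param}. Let $\theta:\K[[x,z]]\lgw\K[[y]]$ be the $\K$-homomorphism which agrees with $\psi\circ\phi$ on $x$ and $z$. We compute geometric ranks with the valuation $\ord\circ\wdh\psi$. By Lemma \ref{finite}, there are $n$ elements of $\k[[x]]$ whose images under $\theta$ have initial forms algebraically independent over $\k$, and hence over $\K$. So the restriction of $\theta$ to $\K[[x]]$ has geometric rank $n$, and it is injective by Proposition \ref{growth}.

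The prime ideal $\Ker(\theta)$ contains $F_0$ and meets $\K[[x]]$ in $0$. It is therefore generated by an irreducible Weierstrass factor $F\in\K[[x]][z]$ of $F_0$. Theorem \ref{hypersurface}, applied to $W'$, gives $F\in W'(x)[z]$. Since $W'(x)$ is integral over $W(x)$, the polynomial $F$ divides a monic polynomial $G\in W(x)[z]$. Then $\psi(\phi(G))=\theta(G)=0$. This is impossible, because $\phi$ and $\psi$ are injective.

\smallskip
\textbf{Step 2:} \emph{Let $W$ be any W-system for which i) always implies ii). If $\phi$ is regular, then $\Ker(\wdh\phi)=\Ker(\phi)\wdh A$ and iv) holds.}

The completion of $A/\Ker(\phi)$ is a domain of dimension $r_3$, and its quotient $R_\phi$ has the same dimension. So the two rings are equal, which is the first claim.

Let $f\in\wdh A$ be such that $g:=\wdh\phi(f)\in B$. Subtracting an element of $A$, we may assume $f\in\m_{\wdh A}$. Let $A$ be finite over $W(x)$, and put $A_1:=A\otimes_{W(x)}W(x,z)$. This is a $W$-algebra with completion $\wdh A[[z]]$. Extend $\phi$ to $\phi_1:A_1\lgw B$ by $z\mapsto g$. Then $R_{\phi_1}=R_\phi$, so $\phi_1$ is regular.

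By the first claim, the completion of $A_2:=A_1/\Ker(\phi_1)$ is $R_\phi$, a quotient of $\wdh A$. Hence $A_2$ has the same residue field as $A$, and its maximal ideal is $\m_AA_2$. By (P2), $A_2$ is finite over $A$, and by Nakayama's lemma $A\lgw A_2$ is surjective. Thus $g\in\phi(A)$. This completes the proof of a).

\smallskip
\textbf{Step 3:} Let $q$ be the endomorphism $f\mapsto f(x_1x_2,x_2,\dots,x_n)$ of $W(x)$. We have $\ord\wdh q(f)\leq2\ord f$, so $\wdh q$ is injective and $q$ satisfies iii). Thus $q$ is regular. Under the hypothesis of b), it satisfies iv) by Step 2. This means that $W$ is good.
\end{proof}

\begin{rmk}
In Step 1, axiom (W4) for $W$ serves only to ensure that $\wdh B$ is a domain. So i)$\Rightarrow$ii) also holds for convergent series over a valued field that is not complete, provided that $\wdh B$ is a domain.
\end{rmk}

\section{Two particular systems}\label{s-ex}

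\subsection{Convergent power series}
For formal power series, condition iv) always holds, so it cannot imply i) in a general good system. For convergent series it does. An \emph{analytic algebra} is a $W$-algebra for the system $W(x)=\k\{x\}$. Functional analysis was brought to bear on this question in \cite{BZ}.

\begin{theorem}\label{analytic}
Let $\k$ be a field of any characteristic, complete for a non-trivial absolute value. For a homomorphism $\phi:A\lgw B$ of analytic $\k$-algebras with $B$ a domain, i), ii), iii) and iv) are equivalent.
\end{theorem}

\begin{proof}
By Theorem \ref{main}, it remains to prove iv)$\Rightarrow$ii). Replacing $A$ by $A/\Ker(\phi)$, we may assume $\phi$ injective. Then $A$ is finite over a subring $\k\{x\}$ in $d=r_3$ variables, and $B$ is finite over a subring $\k\{y\}$. Suppose that iv) holds and that $r:=r_1<d$. Then $r\geq1$.

Both modules are torsion-free, so we can fix module embeddings $\alpha:A\lgw\k\{x\}^e$ and $\beta:B\lgw\k\{y\}^{e'}$. By faithful flatness, an element of $\wdh A$ or $\wdh B$ lies in $A$ or $B$ if and only if its image is convergent. Put $\|\sum c_\gamma x^\gamma\|_\rho:=\sum|c_\gamma|\rho^{|\gamma|}$. For a tuple of series we add the norms of the components.

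The multiplications by the $\phi(x_i)$ act on a system of generators of $B$ through matrices over $\k\{y\}$. Hence there are $\rho>0$ and $C\geq1$ such that $\|\beta(\phi(x^\gamma))\|_\rho\leq C^{|\gamma|+1}$ for all $\gamma\in\N^d$.

The polynomials of degree at most $j$ form a space of dimension at least $j^d/d!$, whereas $\dim_\k A/\phi^{-1}(\m_B^N)=O(N^r)$ by Proposition \ref{growth}. Also $(y)B$ contains a power of $\m_B$. So there is $c>0$ with the following property. For each large $j$ there is $f_j\in\k[x]$, of degree at most $j$ and with largest coefficient of absolute value $1$, such that $\beta(\phi(f_j))$ has order at least $cj^{d/r}$. Then
$$\|\beta(\phi(f_j))\|_{\rho/2}\leq2^{-cj^{d/r}}(j+1)^dC^{j+1}.$$
Choose $\delta\in\k$ with $|\delta|>1$, and put $g_j:=\delta^{\lfloor j\log j\rfloor}f_j$. Since $d/r>1$, the series $\sum_j\|\beta(\phi(g_j))\|_{\rho/2}$ converges.

Let $\ell^\infty$ be the Banach space of bounded sequences in $\k$. For $\lambda\in\ell^\infty$, the sum $b(\lambda):=\sum_j\lambda_j\phi(g_j)$ converges in $\wdh B$, and it belongs to $B$ by the above estimate. It also belongs to $\wdh\phi(\wdh A)$, which is closed in $\wdh B$ by Chevalley's lemma. By iv), $b(\lambda)=\phi(a)$ for a unique $a\in A$. For $\sigma>0$ put
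$$E_\sigma:=\{(\lambda,\alpha(a))\mid\lambda\in\ell^\infty,\ a\in A,\ \|\alpha(a)\|_\sigma<\infty,\ \phi(a)=b(\lambda)\}.$$
By the Krull and Artin--Rees theorems, $E_\sigma$ is cut out, among the pairs of finite norm, by linear equations each involving finitely many coordinates. So it is a Banach space.

The projections $E_{1/i}\lgw\ell^\infty$, $i\geq1$, are injective, and their images cover $\ell^\infty$. By Baire's theorem one of them, say that of $E_\sigma$, has a non-meagre image. By Banach's open mapping theorem it is an isomorphism. Applying its inverse to the unit vectors, we see that $\|\alpha(g_j)\|_\sigma$ is bounded.

Let $h$ be a non-zero component of $\alpha(1)$. Then $\|hg_j\|_\sigma$ is bounded. Take the polyradius $(\varepsilon^{w_1},\dots,\varepsilon^{w_d})$, where the $w_i>0$ are linearly independent over $\mathbb Q$, and let $\|\cdot\|'$ be the corresponding norm. For small $\varepsilon$ we have $\|\cdot\|'\leq\|\cdot\|_\sigma$, and one term of $h$ has a norm larger than the sum of the norms of the others. So $\|hg\|'\geq\eta\|g\|'$ for some $\eta>0$ and all polynomials $g$. But
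$$\|g_j\|'\geq|\delta|^{\lfloor j\log j\rfloor}\varepsilon^{j\max_iw_i}\lgw\infty.$$
This is a contradiction.
\end{proof}

\subsection{A system that is not good}
A class of germs that is not closed under blowing-down, defined by a different list of operations, was exhibited in \cite{JKLS}. Here we need closure under Weierstrass division, and we use another construction.

\begin{theorem}\label{notgood}
There is a W-system $W$ over $\C$, with $W(x)\subset\C\{x\}$, which is not good. It has a homomorphism $W_3\lgw W_2$ with $r_1=r_2=2$ and $r_3=3$.
\end{theorem}

\begin{proof}
Choose complex numbers $c_{ab}$, $(a,b)\in\N^2$, of modulus at most $1$ and algebraically independent over $\mathbb Q$. Extend them to a transcendence basis of $\C$. Let $\partial_{ab}$ be the derivation of $\C$ which sends $c_{ab}$ to $1$ and kills the other elements of the basis. Each complex number is killed by all but finitely many $\partial_{ab}$. We let $\partial_{ab}$ act coefficientwise on power series.

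Let $M_n$ be the module of families $(\sigma_{ab})_{(a,b)\in\N^2}$ of elements of $\C[[x_1,\dots,x_n]]$, modulo the families with finite support. The shifts $(S\sigma)_{ab}:=\sigma_{a+1,b}$ and $(U\sigma)_{ab}:=\sigma_{a,b+1}$ make it a $\C[[x]][S,U]$-module. The map $\Delta:h\mapsto(\partial_{ab}h)_{a,b}$ is a derivation $\C[[x]]\lgw M_n$ which kills $\C[x]$. Let $\Sigma_n$ be the multiplicative set of the polynomials
$$U^m+e_1SU^{m-1}+\cdots+e_mS^m,\qquad m\geq0,\quad e_i\in\C[[x]].$$
We define
$$W_n:=\{h\in\C\{x\}\mid\Pi\,\Delta h=0\text{ for some }\Pi\in\Sigma_n\}.$$

The elements of $M_n$ killed by some element of $\Sigma_n$ form a submodule. So $W_n$ is a ring which contains $\C[x]$ and satisfies (W2). It is stable under permutations. The intersection axiom follows by setting the extra variables equal to zero in $\Pi$.

Let us check (W3). Let $F,G\in W_n$, with $F(0,\dots,0,x_n)$ of order $d\geq1$. Write $G=QF+P$ in $\C\{x\}$, with $P\in\C\{x'\}[x_n]$ of degree less than $d$, where $x'=(x_1,\dots,x_{n-1})$. Then
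$$F\,\Delta Q+\Delta P=\Delta G-Q\,\Delta F,$$
and the right-hand side is killed by some $\Pi\in\Sigma_n$. The ring $\Lambda:=\C[[x]]/(F)$ is free of rank $d$ over $\C[[x']]$. Let $\Pi'$ be the norm of $\Pi$ from $\Lambda[S,U]$ to $\C[[x']][S,U]$. It is homogeneous and monic in $U$, so $\Pi'\in\Sigma_{n-1}$, and it is a multiple of $\Pi$ in $\Lambda[S,U]$.

Hence almost all the terms of $\Pi'\Delta P$ are divisible by $F$. They are polynomials in $x_n$ of degree less than $d$, so they vanish by uniqueness of division. Thus the coefficients of $P$ lie in $W_{n-1}$. Then $F\,\Pi\Pi'\Delta Q=0$, so $Q\in W_n$. Axiom (W4) is automatic in characteristic zero, and $W$ is a W-system.

Now put $f:=\sum c_{ab}x_1^ax_2^b$ and $g:=f(x_1,x_1x_2)$. We have $\Delta g=(x_1^a(x_1x_2)^b)_{a,b}$, which is killed by $U-x_2S$. So $g\in W_2$. On the other hand $\Delta f=(x_1^ax_2^b)_{a,b}$. An element $\Pi\in\Sigma_2$ of degree $m$ acts on it as multiplication by $\Pi(x_1,x_2)$, which is congruent to $x_2^m$ modulo $x_1$ and is therefore non-zero. So $f\notin W_2$, and $W$ is not good.

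Finally define $\phi:W(x_1,x_2,z)\lgw W(u,v)$ by $(x_1,x_2,z)\mapsto(u,uv,g(u,v))$. Then $\Ker(\wdh\phi)=(z-f)$ and $r_1=r_2=2$. If $r_3$ were equal to $2$, then $\Ker(\phi)$ would generate $(z-f)$. It would contain the product of $z-f$ by a unit, and Weierstrass preparation in $W$ would give $f\in W_2$. Hence $r_3=3$.
\end{proof}

\end{document}
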